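\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem*{ulemma}{Lemma}
\newtheorem*{utheorem}{Theorem}
\newtheorem*{ucorollary}{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\Fix}{\#\mathrm{Fix}}

\title{Strings of loops and the number of fixed points of a pseudo-Anosov map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove an explicit bound for the dilatation of a strongly irreducible pseudo-Anosov map in terms of its number of fixed points, and show that the dependence on the genus has the best possible order. This solves the problem, raised by Aougab, Futer and Taylor, of making their fixed point theorem effective. We also obtain estimates which do not depend on the surface at all. In particular, an orientation-preserving homeomorphism without fixed points, of a closed surface of large genus, moves some vertex of the curve graph by at most four.
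\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov map $f$ has the least number of fixed points in its isotopy class \cite{BK,Th}. This number matters in dynamics, and also in three-dimensional topology, where it bounds from below the rank of the Floer homology of the mapping torus. If $\lambda$ is the dilatation, then $f^n$ has about $\lambda^n$ fixed points for large $n$. The fixed points of $f$ itself are harder to count, and there may be none even when $\lambda$ is very large.

Aougab, Futer and Taylor \cite{AFT} found the right hypothesis. The map $f$ is \emph{strongly irreducible} if every essential simple loop crosses its image. For such maps they proved that $\log\Fix(f)$ and $\log\lambda$ agree up to additive and multiplicative constants depending on the surface. The substance is the lower bound for $\Fix(f)$. Their proof uses veering triangulations and distance formulae, and does not supply the constants. They raise the problem of an effective version because of a question of Wright \cite[Question 5]{KL}: does some closed surface have a homeomorphism without fixed points, such that every essential loop fills with its image? An effective theorem confines the candidates, in each genus, to a known range of dilatations.

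We give the effective version in \ref{T1}, with examples showing that it is sharp up to a bounded factor in the exponent. On the closed surface of genus $g\ge20$, the largest value of $\log\lambda$ among strongly irreducible maps with at most $F$ fixed points lies between
$$\tfrac1{112}\,g\log F\qquad\text{and}\qquad 8g\log F,$$
for all $F\ge g^{28}$. So the multiplicative constant of \cite{AFT} grows linearly with the genus.

The dependence on the surface disappears if $f$ moves every vertex of the curve graph by at least $D$, where $D$ exceeds an absolute constant $C$. In that case there are at least $\lambda^{1-C/D}$ fixed points (\ref{T2}). On closed surfaces of large genus, $D\ge5$ already forces a fixed point (\ref{T3}). The threshold given by \cite{AFT} depends on the genus. Wright's question is whether $D\ge3$ forces a fixed point. We do not decide this: in large genus, the values $3$ and $4$ remain.

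The method comes from Rees \cite{R}. She showed that every Teichm\"uller geodesic carries a string of long, thick and dominant subsurfaces, at bounded intervals, any two of which intersect. Her idea was to thread them all on a single point of the flat surface, found by discarding a bad set at each scale in turn. We also thread a string on one point, but our bad sets include neighbourhoods of the fixed points of $f$. The beads are loops, one for each scale. Applying $f$ gives a second string, and the choice of point makes each bead of the first string miss all the earlier beads of the second. Strong irreducibility makes each bead hit its own image. A surface only has room for a bounded number of beads in this pattern, and this bounds $\lambda$.

Rees needs strings of unlimited length, which leads her to a delicate nested interval construction. Our strings have length bounded by the topology, so area estimates suffice, and we do not need to invoke her theorem. The link between crossings and fixed points, in \ref{close}, is a form of the usual closing lemma, and plays the part of the Fundamental Lemma of \cite{AFT}. Other borrowed ideas are credited where they occur.

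\section{Flat surfaces.}

\subsection{Loops}\label{loops}
Throughout, $S$ is an oriented surface of genus $g$ with $p$ punctures, and homeomorphisms preserve orientation. We write
$$\chi=2g-2+p,\qquad d=6g-6+2p.$$
Thus $\chi$ is minus the Euler characteristic, and $d$ is the real dimension of Teichm\"uller space. We assume $d\ge4$. Then $\chi\ge2$ and $d\le3\chi$.

A \emph{loop} is a simple closed curve which is nontrivial and nonperipheral. We write $i(\alpha,\beta)$ for geometric intersection number, and $d_{\mathcal C}$ for distance in the curve graph, in which disjoint loops are adjacent. By \cite[Lemma 2.1]{MM},
\begin{equation}\label{linear}d_{\mathcal C}(\alpha,\beta)\le2i(\alpha,\beta)+1.\end{equation}
If $\alpha$ and $\beta$ fill $S$, then counting cells shows that $i(\alpha,\beta)\ge\chi$. Hence
\begin{equation}\label{fill}i(\alpha,\beta)<\chi\quad\Longrightarrow\quad d_{\mathcal C}(\alpha,\beta)\le2.\end{equation}
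For a homeomorphism $f$ put
$$D(f)=\min_\alpha d_{\mathcal C}(\alpha,f(\alpha)).$$
So $f$ is strongly irreducible when $D(f)\ge2$, and every loop fills with its image when $D(f)\ge3$.

\subsection{Pseudo-Anosov maps}\label{pA}
Let $f$ be pseudo-Anosov with dilatation $\lambda$ (see \cite{FLP}). The closed surface $\overline S$ obtained by filling the punctures has a singular Euclidean metric of area $1$, with horizontal and vertical foliations, in which the derivative of $f$ is $\pm\mathrm{diag}(\lambda^{-1},\lambda)$. Neither foliation has a closed leaf.

Let $\Sigma$ be the set of punctures and singular points. The angle at $z\in\Sigma$ is $k_z\pi$, where $k_z\ge3$ unless $z$ is a puncture. By the Euler--Poincar\'e formula, the sum of $k_z$ over the punctures and of $k_z-2$ over the other points of $\Sigma$ is $2\chi$. So $\sum k_z\le6\chi$, and the foliations cut out at most $12\chi$ quadrants at points of $\Sigma$. Let $N$ be the number of fixed points of $f$ outside $\Sigma$, and put
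$$M=4N+12\chi.$$

Let $X$ be the set of points whose horizontal and vertical leaves miss $\Sigma$, and are not mapped to themselves by $f$. An invariant leaf missing $\Sigma$ contains a fixed point, so only finitely many leaves are excluded. Thus $X$ has area $1$.

A loop is \emph{polygonal} if it is a finite union of straight segments in $\overline S\setminus\Sigma$. For such a loop, $|\beta|_h$ and $|\beta|_v$ denote its total horizontal and vertical variations.

\subsection{Triangular families}\label{ladder}
Bounds of the following kind are known; compare \cite{BCG}. We include a short proof.

\begin{ulemma}
Let $\alpha_j$, $\beta_j$ $(0\le j\le k)$ be loops such that $i(\alpha_j,\beta_j)>0$ for all $j$, and $i(\alpha_j,\beta_m)=0$ whenever $m<j$. Then $k<d$.
\end{ulemma}

\begin{proof}
On Teichm\"uller space, let $t_j$ be the Fenchel--Nielsen twist vector field of $\alpha_j$, and let $\ell_m$ be the hyperbolic length of $\beta_m$. Then $t_j\ell_m=0$ for $m<j$. The real analytic function $t_j\ell_j$ is not identically zero, because $\ell_j$ is unbounded under Dehn twists round $\alpha_j$. So at some point the matrix $(t_j\ell_m)$ is triangular with nonzero diagonal. There the $k+1$ vectors $t_j$ are linearly independent.
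\end{proof}

\section{Crosses: definitions and basic properties.}

\subsection{Crosses}\label{cross}
For $x\in X$ and $a,b>0$, let $h(x,a)$ be the closed horizontal segment of length $2a$ centred on $x$, and let $v(x,b)$ be the closed vertical segment of length $2b$ centred on $x$. Their union is the \emph{cross} $C(x;a,b)$. For a polygonal loop $\beta$, put
$$n_\beta(x;a,b)=\#(\beta\cap h(x,a))+\#(\beta\cap v(x,b)).$$
Fubini's theorem, applied to each segment of $\beta$, gives
\begin{equation}\label{mean}\int_X n_\beta(x;a,b)\,dx=2a|\beta|_v+2b|\beta|_h,\end{equation}
where the integral is with respect to area.

The cross is \emph{recurrent} if one of the two halves of $v(x,b)$ returns to $h(x,a)$, crossing it in the same direction as that in which it left. Recurrent crosses are our substitute for the dominant pieces of \cite{R}.

\subsection{Recurrent crosses exist, and carry loops}\label{rec}
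The first part of the next lemma is a quantitative recurrence estimate of the type found in \cite{Bos}. It does not involve the topology of $S$.

\begin{ulemma}
\emph{(1)} The set of $x$ for which $C(x;a,b)$ is not recurrent has area at most $2/(ab)$.

\emph{(2)} If $C(x;a,b)$ is recurrent and $\varepsilon>0$, then the $\varepsilon$-neighbourhood of the cross contains a polygonal loop $\alpha$ with $|\alpha|_h\le a+\varepsilon$ and $|\alpha|_v\le b+\varepsilon$. Given finitely many polygonal loops $\beta$ with no vertex on the leaves through $x$, we can also arrange that $i(\alpha,\beta)\le n_\beta(x;a,b)$ for each of them.
\end{ulemma}

\begin{proof}
(1) The unit vertical vectors form a double cover of $\overline S\setminus\Sigma$, of area $2$. It carries area-preserving vertical and horizontal flows $\psi_t$ and $\eta_s$, defined almost everywhere. Let $E$ be the preimage of the set in question, and let $I=\{\eta_s(y):0\le s\le a\}$.

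The map $(z,t)\mapsto\psi_t(z)$ is injective on $(E\cap I)\times[0,b]$. Indeed, if $\psi_t(z)=\psi_{t'}(z')$ with $t>t'$, then $\psi_{t-t'}(z)=z'\in I$, contrary to $z\in E$. This map preserves area, so $E\cap I$ has length at most $2/b$. Integrating over $y$ gives $a\cdot\mathrm{area}(E)\le4/b$. The set in question has half the area of $E$.

(2) Follow the vertical segment from $x$ to a return as in the definition, and go back to $x$ along $h(x,a)$. Since the directions of departure and return agree, a slight tilt of the horizontal part makes this closed path transverse to the horizontal foliation. The given loops $\beta$ meet the cross transversally. So, after a sufficiently small generic perturbation, the path meets each $\beta$ at most $n_\beta(x;a,b)$ times, and its self-intersections are finitely many double points, none on any $\beta$.

Near a double point both branches are graphs over the vertical direction. Replace them by their left and right envelopes, slightly separated. The result is a disjoint union of simple closed transversals to the horizontal foliation. Let $\alpha$ be one of them. A disc in $\overline S$ with transverse boundary satisfies $\sum(2-k_z)=2$, summed over the points of $\Sigma$ in it, and so contains at least two punctures. Hence $\alpha$ is a loop. The bounds hold if all the perturbations are small enough.
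\end{proof}

The condition on the vertices of $\beta$ excludes only a null set of $x$, and we shall not mention it again.

\subsection{Clear rectangles}\label{clear}
We say that the rectangle $R(x;a,b)$ \emph{exists} if there is a local isometry from $[-a,a]\times[-b,b]$ into $\overline S\setminus\Sigma$ which sends $0$ to $x$ and preserves orientation and the horizontal direction. It need not be injective. The rectangle is \emph{clear} if it exists and its image contains no fixed point of $f$.

\begin{ulemma}
The set of $x$ for which $R(x;a,b)$ does not exist has area at most $12\chi ab$. The set for which it is not clear has area at most $Mab$.
\end{ulemma}

\begin{proof}
Suppose that the rectangle does not exist. Enlarge $R(x;ra,rb)$, starting from small $r$, until its boundary first meets $\Sigma$. This shows that $x$ is the endpoint of a straight segment from a point of $\Sigma$, with no point of $\Sigma$ in its interior, and with horizontal and vertical variations at most $a$ and $b$. The endpoints of such segments starting in a given quadrant cover area at most $ab$. There are at most $12\chi$ quadrants at $\Sigma$. For the second statement, add the $4N$ quadrants at the other fixed points.
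\end{proof}

\subsection{Closing}\label{close}

\begin{ulemma}
Let $\lambda\ge2$ and $x\in X$.

\emph{(1)} If $R(x;2a,2b)$ is clear, then $h(x,a)\cap f(v(x,b))=\emptyset$.

\emph{(2)} If $R(x;2a,2b)$ exists and $R(x;2a,2b/\lambda)$ is clear, then $v(x,b)\cap f(h(x,\lambda a))=\emptyset$.
\end{ulemma}

\begin{proof}
Let $\iota:Q=[-2a,2a]\times[-2b,2b]\to\overline S\setminus\Sigma$ be the local isometry. Suppose that $f(\iota(z_0))=\iota(z_1)$ for interior points $z_0$, $z_1$ of $Q$. There is an affine map $G$ of the plane, with derivative $\pm\mathrm{diag}(\lambda^{-1},\lambda)$, such that $G(z_0)=z_1$ and $f\circ\iota=\iota\circ G$ near $z_0$. Both sides are locally affine, so the identity holds throughout the convex set $Q\cap G^{-1}(Q)$. Therefore, if the fixed point $(u_*,w_*)$ of $G$ lies in $Q$, its image under $\iota$ is fixed by $f$.

If (1) fails, we can take $z_0=(0,t)$ and $z_1=(s,0)$ with $|s|\le a$ and $|t|\le b$. Then $G(u,w)=(s\pm u/\lambda,\pm\lambda(w-t))$, and
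$$|u_*|\le\frac{\lambda a}{\lambda-1}\le2a,\qquad|w_*|\le\frac{\lambda b}{\lambda-1}\le2b.$$
This contradicts clearness.

If (2) fails, then $v(x,b)$ meets $h(f(x),a)$, so $f(x)=\iota(s,t)$ with $|s|\le a$ and $|t|\le b$. Take $z_0=0$. Then $G(u,w)=(s\pm u/\lambda,t\pm\lambda w)$, so $|u_*|\le2a$ and $|w_*|\le b/(\lambda-1)\le2b/\lambda$. This again contradicts clearness.
\end{proof}

\subsection{Short loops}\label{short}
For real $t$, a polygonal loop $\beta$ is \emph{$t$-short} if $|\beta|_h\le5e^{-t}$ and $|\beta|_v\le5e^t$. Here $t$ is time along the Teichm\"uller axis of $f$. The image under $f$ of a $t$-short loop is $(t+\log\lambda)$-short. By \ref{rec}, the cross $C(x;4e^{-t},4e^t)$ is recurrent outside a set of area at most $1/8$, and then gives a $t$-short loop.

For closed surfaces, the next lemma is a form of the upper bound in \cite{GHKL}. We give a direct proof.

\begin{ulemma}
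Let $C_1=4\cdot240^2+2$. If $\beta$ is $s$-short and $\beta'$ is $t$-short, then
$$d_{\mathcal C}(\beta,\beta')\le C_1\Bigl(1+\frac{|s-t|}{\log\chi}\Bigr).$$
\end{ulemma}

\begin{proof}
By subdividing the time interval, it suffices to prove the bound $C_1$ when $|s-t|\le\log\chi$. Put $r=(s+t)/2$ and consider the crosses $C(x;4e^{-r},4e^r)$. By (\ref{mean}), each of $n_\beta$ and $n_{\beta'}$ has mean at most $80\sqrt\chi$. So each exceeds $240\sqrt\chi$ on a set of area at most $1/3$. Since $\frac18+\frac23<1$, \ref{rec} gives a loop whose intersection numbers with $\beta$ and $\beta'$ are at most $240\sqrt\chi$. If $\chi>240^2$, apply (\ref{fill}). Otherwise apply (\ref{linear}).
\end{proof}

\subsection{The effective theorem}\label{T1}
We can now state the main result.

\begin{utheorem}
\emph{(1)} Every strongly irreducible pseudo-Anosov map $f$ of $S$ satisfies
$$\lambda<(6000\chi^2)^{d+1}\,(\Fix(f)+3\chi)^d.$$

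\emph{(2)} For all integers $g\ge20$ and $n\ge5$, the closed surface of genus $g$ has a strongly irreducible pseudo-Anosov map with
$$\lambda\ge n^{g/3},\qquad\Fix(f)\le(gn)^{14}.$$

\emph{(3)} Let $\Lambda(g,F)$ be the supremum of $\log\lambda$ over strongly irreducible pseudo-Anosov maps of the closed surface of genus $g$ with at most $F$ fixed points. For $g\ge20$ and $F\ge g^{28}$,
$$\tfrac1{112}\,g\log F\le\Lambda(g,F)\le8g\log F.$$
\end{utheorem}

In particular, a pseudo-Anosov map as in Wright's question has $\lambda<(6000\chi^2)^{d+1}(3\chi)^d$.

\subsection{Independence of the surface}\label{T2}

\begin{utheorem}
There is an absolute constant $C$, which can be taken to be $2\cdot10^7$, such that every pseudo-Anosov map with $D=D(f)\ge C$ satisfies
$$\Fix(f)\ge\lambda^{1-C/D},\qquad\lambda\ge\chi^{D/C}.$$
\end{utheorem}

A Markov partition gives the opposite bound $\log\Fix(f)\le\log\lambda+O(\log\chi)$, as noted in \cite{AFT}. So $\log\Fix(f)/\log\lambda$ tends to $1$ as $D(f)\to\infty$, uniformly over all surfaces.

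\subsection{Maps without fixed points}\label{T3}

\begin{utheorem}
There is $g_0$ such that every homeomorphism $f$ without fixed points, of a closed surface of genus at least $g_0$, has $D(f)\le4$.
\end{utheorem}

\subsection{Volume and Floer homology}
Let $S$ be closed of genus $g\ge3$. Let $V$ be the hyperbolic volume of the mapping torus of $f$, and let $r$ be the rank of its Heegaard Floer homology $\widehat{HF}$. Kojima and McShane \cite{KM} proved that $V\le3\pi\chi\log\lambda$. By work of Liu \cite{Liu}, in the form recorded in \cite[Section 1]{AFT}, $\Fix(f)\le2r$. These are combined in \cite{AFT} to bound $V$ in terms of $\log r$, with unspecified constants depending on $g$. Our theorems give the following.

\begin{ucorollary}
If $f$ is strongly irreducible, then $V=O(g^2\log(g+r))$, with an absolute constant. If $D(f)\ge2C$, then $\chi\le2r$ and $V\le12\pi r\log(2r)$, whatever the genus.
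\end{ucorollary}

\begin{proof}
The first statement follows from \ref{T1}(1). For the second, \ref{T2} gives $\chi\le\sqrt\lambda\le\Fix(f)\le2r$.
\end{proof}

\section{The proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}.}

\subsection{Idea of the proof.}
We look at crosses centred on one point $x$, at a sequence of scales. From each cross to the next, the horizontal arm shrinks by a factor $H$ and the vertical arm grows by the same factor. The two arms of a single cross are long enough for recurrence. But the horizontal arm of one cross and the vertical arm of an earlier one span a rectangle of small area. If $H$ is large compared with the number of fixed points, then for most $x$ this rectangle is clear. By \ref{close}, the later cross then misses the image of the earlier one, provided that the whole string fits inside one period of the axis.

A string of $d+1$ crosses proves \ref{T1}(1), and strings of two crosses prove \ref{T2} and \ref{T3}. The examples are constructed at the end.

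\subsection{A string of crosses.}\label{string}

\begin{ulemma}
Let $k\ge1$ and $K=8(k+1)$, and suppose that
$$H\ge16kKM,\qquad\lambda\ge192\chi KH^k.$$
Take any $a_0>0$, and for $0\le j\le k$ put
$$a_j=a_0H^{-j},\qquad b_j=K/a_j,\qquad Z_j(x)=C(x;a_j,b_j).$$
Then, for all $x$ in a set of area at least $1/4$, every $Z_j(x)$ is recurrent, and
$$Z_j(x)\cap f(Z_m(x))=\emptyset\qquad\text{for }0\le m<j\le k.$$
\end{ulemma}

\begin{proof}
We impose three conditions on $x\in X$.
\begin{enumerate}
\item[1.] Each $Z_j(x)$ is recurrent. By \ref{rec}, this discards area at most $2(k+1)/K=1/4$.
\item[2.] $R(x;2a_j,2b_{j-1})$ is clear for $1\le j\le k$. By \ref{clear}, this discards area at most $4kMK/H\le1/4$.
\item[3.] $R(x;2a_0/\lambda,2b_k)$ exists. By \ref{clear}, this discards area at most $48\chi KH^k/\lambda\le1/4$.
\end{enumerate}
Let $x$ satisfy all three, and let $m<j$. By the definition of $X$, the horizontal arms of $Z_j(x)$ and $f(Z_m(x))$ lie in different leaves, and so do the vertical arms.

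Since $b_m\le b_{j-1}$, condition 2 and \ref{close}(1) show that $h(x,a_j)$ misses $f(v(x,b_m))$.

Since $\lambda\ge H^k$, we have $a_0/\lambda\le a_1$ and $b_k/\lambda\le b_0$. So $R(x;2a_0/\lambda,2b_k/\lambda)$ is clear, by condition 2 for $j=1$. Condition 3 and \ref{close}(2) now show that $v(x,b_k)$ misses $f(h(x,a_0))$. In particular, $v(x,b_j)$ misses $f(h(x,a_m))$.
\end{proof}

Crosses are compact. So, taking $\varepsilon$ small in \ref{rec}(2), we obtain loops $\alpha_j$ near $Z_j(x)$ with
\begin{equation}\label{disjoint}\alpha_j\cap f(\alpha_m)=\emptyset\qquad\text{for }m<j.\end{equation}

\subsection{Proof of \ref{T1}(1).}
Take $k=d$, $K=8(d+1)$ and $H=16dKM$. Suppose that $\lambda\ge192\chi KH^d$. Then we have loops $\alpha_0,\dots,\alpha_d$ satisfying (\ref{disjoint}), and $i(\alpha_j,f(\alpha_j))>0$ by strong irreducibility. This contradicts \ref{ladder}, with $\beta_j=f(\alpha_j)$. So $\lambda<192\chi KH^d$.

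Since $d\le3\chi$ and $\chi\ge2$, we have $K\le28\chi$. Hence $192\chi K\le5376\chi^2$ and $H\le5376\chi^2(N+3\chi)$. Finally, $N\le\Fix(f)$.\qed

\subsection{Proof of \ref{T2}.}
Assume that $D\ge56C_1$, and note that $56C_1<2\cdot10^7$. Let $\beta$ be $0$-short, so that $f(\beta)$ is $(\log\lambda)$-short. By \ref{short}, $D\le C_1(1+\log\lambda/\log\chi)$. Since $D\ge2C_1$, it follows that
\begin{equation}\label{u}u:=\lambda^{2C_1/D}\ge\chi\ge2.\end{equation}
This gives the second inequality of the theorem.

Put $\sigma=\log(\lambda/(256M))$. We claim that, if $0\le t-s\le\sigma$, then any $s$-short loop is within distance $14C_1$ of any $t$-short loop.

If $t-s<\log(3072\chi)$, this follows from \ref{short}, because $3072\chi\le\chi^{13}$. Otherwise put $H=\lambda e^{s-t}$. Then $H\ge256M$ and $\lambda\ge3072\chi H$, which are the hypotheses of \ref{string} for $k=1$ and $K=16$. Choose $a_0=4He^{-s}$. Then $\alpha_1$ is $s$-short and $\alpha_0$ is $(s-\log H)$-short, so $f(\alpha_0)$ is $t$-short. The loops $\alpha_1$ and $f(\alpha_0)$ are disjoint. By \ref{short}, the distance in the claim is at most $2C_1+1$. This proves the claim.

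If $\sigma>0$, divide $[0,\log\lambda]$ into at most $2\log\lambda/\sigma$ intervals of length at most $\sigma$. The claim gives
$$D\le d_{\mathcal C}(\beta,f(\beta))\le28C_1\log\lambda/\sigma.$$
So $\sigma\le14\log u$, which is also true if $\sigma\le0$. In other words,
$$1024(N+3\chi)=256M\ge\lambda u^{-14}.$$
By (\ref{u}), $N+3\chi\ge\lambda u^{-24}$. Since $D\ge56C_1$, we have $\lambda\ge u^{28}$, and hence $\lambda u^{-24}\ge u^4\ge8\chi$. Therefore
$$N\ge\tfrac12\lambda u^{-24}\ge\lambda u^{-25}=\lambda^{1-50C_1/D}.$$
This gives the first inequality.\qed

\subsection{Proof of \ref{T3}.}
If the isotopy class is reducible, then $D(f)\le1$. If it is periodic, it contains an isometry of some hyperbolic metric. A shortest closed geodesic meets its image at most once, unless the two coincide, so $D(f)\le2$ by (\ref{fill}). In the remaining case, the pseudo-Anosov representative has the least number of fixed points in the class \cite{BK,Th}. So we can assume that $f$ is pseudo-Anosov and $M=12\chi$.

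Gromov \cite{Gr} proved that a closed Riemannian surface of genus $g$ and area $1$ has a noncontractible simple closed curve of length at most $\varepsilon_g$, where $\varepsilon_g\to0$ as $g\to\infty$. Apply this, after scaling, to a smooth metric of area $2$ which dominates the flat one. For $g\ge g_0$ we obtain a polygonal loop $\beta$ with
$$|\beta|_h\le\delta,\qquad|\beta|_v\le\delta,\qquad\delta=10^{-6}.$$
Put $H=256M=3072\chi$. Then $16\delta H<\chi/20$.

Suppose first that $\lambda\ge H^2$. Then \ref{string} applies with $k=1$ and $a_0=4$. By (\ref{mean}), the mean of $n_\beta$ is at most $16\delta$ for the crosses $Z_0(x)$, and at most $16\delta H$ for the crosses $Z_1(x)$. Since $16\delta+\frac1{20}<\frac14$, we can choose $x$ as in \ref{string} such that $n_\beta=0$ for $Z_0(x)$ and $n_\beta<\chi$ for $Z_1(x)$. The corresponding loops satisfy
$$i(\beta,\alpha_1)<\chi,\qquad i(\alpha_1,f(\alpha_0))=0,\qquad i(f(\alpha_0),f(\beta))=0.$$
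By (\ref{fill}), $d_{\mathcal C}(\beta,f(\beta))\le2+1+1$.

Now suppose that $\lambda<H^2$, and consider the crosses $C(x;4/\sqrt\lambda,4\sqrt\lambda)$. We have $|f(\beta)|_h\le\delta/\lambda$ and $|f(\beta)|_v\le\delta\lambda$. So both $n_\beta$ and $n_{f(\beta)}$ have mean at most $16\delta\sqrt\lambda<\chi/20$. Since $\frac18+\frac2{20}<1$, \ref{rec} gives a loop whose intersection numbers with $\beta$ and $f(\beta)$ are both less than $\chi$. By (\ref{fill}), $d_{\mathcal C}(\beta,f(\beta))\le2+2$.\qed

\subsection{Proof of \ref{T1}(2): construction of the examples.}\label{ex}
We use Thurston's construction \cite{Th} on a surface with cyclic symmetry, as in Penner's examples \cite{P}. Orbits can travel round the surface with speed at most one, and gain a factor of about $n$ in number whenever they pause. We arrange that only orbits which hardly ever pause can close up.

From now on, horizontal and vertical refer to a tiling by squares, not to the invariant foliations. Let $L=g-1$, and take unit squares $Q(m,j)$ for $m\in\mathbb Z/L$ and $j\in\mathbb Z/n$. Glue the top of $Q(m,j)$ to the bottom of $Q(m,j+1)$, forming \emph{column} $m$. Glue the right side of each square $Q$ to the left side of $Q^+$, where
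$$Q(m,0)^+=Q(m+1,1),\qquad Q(m+1,1)^+=Q(m,0),$$
and $Q(m,j)^+=Q(m,j)$ for $j\ne0,1$. Squares with $j\ne0,1$ are called \emph{idle}. Each column has at least three.

The commutator of the two gluing permutations is a product of $L$ disjoint $3$-cycles. So the resulting closed connected surface has $L$ cone points, each of angle $6\pi$, and its genus is $L+1=g$.

The horizontal cylinders have height $1$ and circumference $1$ or $2$. Let $A$ be the shear $(x,y)\mapsto(x+2y,y)$ on each of them. Let $B$ be the shear $(x,y)\mapsto(x,y+nx)$ on each column. These shears fix the boundaries of their cylinders, so they are affine homeomorphisms fixing all vertices of the tiling. The derivative of $\varphi=B\circ A$ is
$$\begin{pmatrix}1&2\\ n&2n+1\end{pmatrix},$$
with irrational eigenvalues $\mu>2n$ and $\mu^{-1}$. The symmetry $\rho:Q(m,j)\to Q(m+1,j)$ commutes with $\varphi$. Put
$$T=\lfloor g/2\rfloor-1,\qquad f=\rho^{-(T-6)}\circ\varphi^T.$$
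Then $T\ge9$, $T\ge g/3$ and $2T<L$. The map $f$ is affine with hyperbolic derivative, so it is pseudo-Anosov, with $\lambda=\mu^T\ge n^{g/3}$.

\subsection{The examples have few fixed points.}
There are at most $Ln$ vertices. Every other point lies in exactly one half-open square, with coordinates $(x,y)\in[0,1)^2$. The map $A$ moves such a point by $e=\lfloor x+2y\rfloor\in\{0,1,2\}$ squares to the right. Then $B$ moves it up by some number $e'\in\{0,\dots,n\}$ of squares. The \emph{itinerary} of the point consists of its square and the pairs $(e,e')$ for $T$ successive applications of $\varphi$.

For a given itinerary, the coordinates of $\varphi^T(z)$ are an affine function of those of $z$, and its linear part does not have eigenvalue $1$. So each itinerary belongs to at most one fixed point of $f$.

Each step changes the column by $-1$, $0$ or $1$. Call the step an \emph{advance} in the last case, which happens exactly when it starts with $j=0$ and has $e=1$. For a fixed point of $f$, the total change is congruent to $T-6$ modulo $L$. Since $2T<L$, it equals $T-6$. So at most six steps are not advances.

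If an advance is followed by another advance, then it has $(e,e')=(1,n-1)$. So the set of steps which are not advances determines all but at most $13$ of the pairs. Hence
$$\Fix(f)\le Ln\bigl(1+(T+1)^6(3n+3)^{13}\bigr)\le gn\cdot g^6(4n)^{13}\le(gn)^{14},$$
where we used $4^{13}<20^7$.

\subsection{The examples are strongly irreducible.}
Every loop $\gamma$ has a flat geodesic representative through a vertex. This contains a straight segment $s$ joining two vertices, with no vertex in its interior. It suffices to show that $f(s)$ crosses $s$ transversally at a point which is not a vertex. For then two lifts of the geodesics cross transversally at a regular point of the nonpositively curved universal cover. Their ends are linked, and so $i(\gamma,f(\gamma))>0$.

Since $\varphi$ commutes with $f$, we may replace $s$ by any $\varphi^l(s)$. The direction of $s$ is rational, so it is not an eigendirection. The contracting direction of $\varphi$ has slope $(\mu^{-1}-1)/2\in(-1/2,0)$, and the expanding direction has slope $(\mu-1)/2>1$. So we can assume that the slope of $s$ has modulus at most $1$, while that of $\varphi(s)$ has modulus greater than $1$, possibly infinite.

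Both segments start at a vertex. So an initial part of $s$ joins the left and right sides of a closed square $Q'$, and an initial part of $\varphi(s)$ joins the bottom and top of a closed square $Q$. Choosing these squares by the half-open convention, their columns differ by at most one.

For squares $P$ and $P'$, write $P\to P'$ if $P'$ lies in the column of $P^+$ and $P'\ne P^+$. Suppose that a segment $\tau$ joins the bottom and top of $P$. Along $\tau$, the function $x+2y$ runs from at most $1$ to at least $2$. So $A(\tau)$ contains a segment joining the left and right sides of $P^+$. Along that segment, $y+nx$ runs from at most $1$ to at least $n$. Therefore $\varphi(\tau)$ contains a segment joining the bottom and top of $P'$, whenever $P\to P'$. If $P'$ is between $2$ and $n-2$ squares above $P^+$, this segment lies in the interior of $\varphi(\tau)$.

We now find a chain of exactly $T-1$ arrows from $Q$ to $Q''=\rho^{T-6}(Q')$.
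\begin{enumerate}
\item[1.] Go from $Q$ to a square $Q(m,j)$ with $j=2$ or $3$. The column of $Q''$ is then $m+\Delta$, for an integer $\Delta$ with $1\le T-8\le\Delta\le T-4$.
\item[2.] Go to $Q(m,0)$. This is a move of between $2$ and $n-2$ squares upwards.
\item[3.] Make $\Delta$ advances, landing each time on a square with $j=0$, except the last time, when we land on an idle square.
\item[4.] There remain $T-3-\Delta\ge1$ arrows. Use them to move among the idle squares of this column, finishing at $Q''$. This is possible because there are at least three idle squares.
\end{enumerate}
So the interior of $\varphi^T(s)$ contains a segment joining the bottom and top of $Q''$. Hence the interior of $f(s)$ contains a segment joining the bottom and top of $Q'$, and this must meet $s$. The point of intersection is not a vertex, because it is interior to $f(s)$. The intersection is transverse, because $s$ is not in an eigendirection. This completes the proof of \ref{T1}(2).\qed

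\subsection{Proof of \ref{T1}(3).}
We have $d+1\le6g$, $\chi\le2g$, $3\chi\le F$ and $48000g^2\le g^6\le F^{1/4}$. So part (1) gives
$$\Lambda(g,F)\le6g\log(48000g^2F)\le8g\log F.$$
For the lower bound, take $n=\lfloor F^{1/28}\rfloor\ge g$ in part (2). Then $(gn)^{14}\le F$. Since $F\ge2^{112}$, we have $n\ge\frac12F^{1/28}\ge F^{3/112}$. Hence $\log\lambda\ge\frac g3\log n\ge\frac1{112}\,g\log F$.\qed

\end{document}
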